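\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}^n_+}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\D}{\mathrm{D}^2}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ic}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MA}{MA}
\newcommand{\SL}{\mathrm{SL}_n(\R)}
\newcommand{\Cld}{\Conv_{\mathrm{ld}}(\R^n)}
\newcommand{\Clp}{\Conv_{\mathrm{lp}}(\R^n)}
\newcommand{\CL}{\Conv_{\mathrm{L}}(\R^n)}
\newcommand{\Cb}{\Conv_{\mathrm{b}}(\R^n)}
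\newcommand{\conc}{\mathrm{Conc}([0,\infty))}

\begin{document}
\title{Upper Semicontinuous Valuations on Convex Functions\\ with Arbitrary Compact Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The upper semicontinuous, equi-affine and dually epi-translation invariant valuations on convex Lipschitz functions with compact domain are completely classified. Compared with Ba\^eta's theorem for polytopal domains, exactly one new term appears: the affine surface area of the domain. The Lipschitz condition is then removed. On bounded convex functions, the term $\int\zeta(\det\D u)$ occurs precisely when $\int_1^\infty\zeta(t)^{n+1}t^{-2}\dif t<\infty$. On this space, a splitting into a valuation of the domain and a Hessian integral is established without any invariance under linear maps, and the rotation invariant integrands are determined.
\end{abstract}

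\section{Introduction and Statement of the Main Results}

Let $\K^n$ be the space of non-empty compact convex subsets of $\R^n$ with the Hausdorff metric, and write $V_n$ for volume. The \emph{affine surface area} of $K\in\K^n$ is
\[
\Omega(K)=\int_{\bd K}\kappa(x)^{\frac1{n+1}}\dif\mathcal H^{n-1}(x),
\]
where $\kappa$ is the generalized Gaussian curvature. It is zero for polytopes and for bodies without interior points. It is upper semicontinuous \cite{Lutwak} and \emph{equi-affine invariant}, that is, invariant under translations and $\SL$. It is also a \emph{valuation} \cite{Schuett}, which for a map $\Phi:\K^n\to\R$ means that $\Phi(K\cup K')+\Phi(K\cap K')=\Phi(K)+\Phi(K')$ whenever $K\cup K'$ is convex. Ludwig and Reitzner showed that these properties essentially single out $\Omega$.

\begin{teo}[\cite{Ludwig99,LR}]\label{LR}
Let $n\ge2$. The upper semicontinuous and equi-affine invariant valuations on $\K^n$ are the functionals $c_0+c_1V_n+c_2\Omega$ with $c_0,c_1\in\R$ and $c_2\ge0$.
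\end{teo}

We study the corresponding problem for functions. Let $\Conv(\R^n)$ be the set of proper, lower semicontinuous, convex functions $u:\R^n\to(-\infty,\infty]$, and let $\dom u=\{u<\infty\}$. A real-valued functional $Z$ on $X\subset\Conv(\R^n)$ is a \emph{valuation} if
\[
Z(u\wedge v)+Z(u\vee v)=Z(u)+Z(v)
\]
whenever $u$, $v$, their minimum $u\wedge v$ and their maximum $u\vee v$ lie in $X$. Translation, rotation and equi-affine invariance refer to the action $u\mapsto u\circ\varphi$ of the corresponding maps $\varphi$ of $\R^n$. If adding an affine function to $u$ never changes $Z(u)$, then $Z$ is \emph{dually epi-translation invariant}. For classifications of continuous valuations on convex functions, see \cite{CLM19,CLM24}.

The upper semicontinuous theory was begun by Ba\^eta and Ludwig \cite{BL} and Ba\^eta \cite{B1,B} on the space
\[
\Cld=\{u\in\Conv(\R^n)\mid \dom u\text{ is compact, $u$ is Lipschitz on }\interior\dom u\}.
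\]
A sequence $u_k$ in this space is \emph{$\tau$-convergent} if it epi-converges and the Lipschitz constants of $u_k$ on $\interior\dom u_k$ are bounded. Let $\conc$ consist of the concave functions $\zeta:[0,\infty)\to[0,\infty)$ with $\zeta(t)\to0$ as $t\to0$ and $\zeta(t)/t\to0$ as $t\to\infty$. Each such $\zeta$ defines a \emph{functional affine surface area} $\int\zeta(\det\D u)$, which is finite and $\tau$-upper semicontinuous \cite{BL}. For $\zeta(t)=t^{1/(n+2)}$ it is the affine surface area of the graph of $u$. A classification on $\Cld$ was obtained for $n=1$ in \cite{B1}. In higher dimensions, the known result concerns the subspace $\Clp$ of functions whose domain is a polytope.

\begin{teo}[\cite{B}]\label{Baeta}
The $\tau$-upper semicontinuous, equi-affine and dually epi-translation invariant valuations on $\Clp$ are the functionals
\[
u\mapsto c_0+c_1V_n(\dom u)+\int_{\dom u}\zeta(\det\D u(x))\dif x
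\]
with $c_0,c_1\in\R$ and $\zeta\in\conc$.
\end{teo}

The classification on $\Cld$ is left open in \cite{B}, where further valuations are expected and $\Omega(\dom u)$ is proposed as a candidate. Our first result solves this problem. It also covers the space
\[
\CL=\{u\in\Conv(\R^n)\mid \dom u\text{ is compact, $u$ is Lipschitz on }\dom u\},
\]
in which lower-dimensional domains get no special treatment. Here we use \emph{L-convergence}, that is, epi-convergence with bounded Lipschitz constants on the whole domains. Semicontinuity along such sequences is a weaker assumption than $\tau$-semicontinuity.

\begin{teo}\label{main}
Let $n\ge2$. A functional $Z:\Cld\to\R$ is a $\tau$-upper semicontinuous, equi-affine and dually epi-translation invariant valuation if and only if there are $c_0,c_1\in\R$, $c_2\ge0$ and $\zeta\in\conc$ such that
\begin{equation}\label{formula}
Z(u)=c_0+c_1V_n(\dom u)+c_2\,\Omega(\dom u)+\int_{\dom u}\zeta(\det\D u(x))\dif x
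\end{equation}
for every $u\in\Cld$. The same statement holds on $\CL$ with L-convergence.
\end{teo}

In particular, the valuations of this kind that vanish on $\Clp$ are exactly the non-negative multiples of $\Omega(\dom u)$.

Next we remove the Lipschitz condition. Let
\[
\Cb=\{u\in\Conv(\R^n)\mid \dom u\text{ is compact, $u$ is bounded on }\dom u\},
\]
and call $u_k$ \emph{b-convergent} to $u$ if it epi-converges to $u$ and $\sup_k\sup_{\dom u_k}|u_k|<\infty$. The elements of $\Cb$ are the lower boundaries $x\mapsto\inf\{t\mid (x,t)\in K\}$ of the bodies $K\in\K^{n+1}$ (cf.\ \cite{KU}), and convergent bodies have b-convergent lower boundaries.

\begin{teo}\label{bounded}
Let $n\ge2$. A functional $Z:\Cb\to\R$ is a b-upper semicontinuous, equi-affine and dually epi-translation invariant valuation if and only if it is given by \eqref{formula} with $c_0,c_1\in\R$, $c_2\ge0$ and a function $\zeta\in\conc$ satisfying
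\begin{equation}\label{zetacond}
\int_1^\infty\frac{\zeta(t)^{n+1}}{t^2}\dif t<\infty.
\end{equation}
\end{teo}

Thus $\zeta(t)=t^\alpha$ occurs exactly for $0<\alpha<1/(n+1)$. For $\alpha=1/(n+2)$ and a fixed domain, upper semicontinuity was proved by Trudinger and Wang \cite{TW}.

Finally, we remove the $\SL$ invariance. Let $\Sp$ be the cone of positive semidefinite symmetric $n\times n$ matrices, let $q_A(x)=\frac12\langle Ax,x\rangle$, and let $C=[-1,1]^n$. A \emph{perturbation of $q_A$} in a cube $Q$ is a convex function $w:\R^n\to\R$ that equals $q_A$ outside a compact subset of $\interior Q$. We denote by $\Q$ the class of functions $f:\Sp\to[0,\infty)$ such that
\begin{itemize}
\item[(Q1)] $f$ is upper semicontinuous, $f(0)=0$, and $f(A)\le f(A')$ if $A\le A'$;
\item[(Q2)] $f(A)/\det(\Id+A)\to0$ as $\|A\|\to\infty$;
\item[(Q3)] $\int_Cf(\D w(x))\dif x\le f(A)V_n(C)$ for all $A\in\Sp$ and all perturbations $w$ of $q_A$ in $C$.
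\end{itemize}
Condition (Q3) is second-order quasiconcavity in the sense of Morrey and Meyers \cite{Meyers}, tested on convex functions only. Put
\[
Z_f(u)=\int_{\dom u}f(\D u(x))\dif x .
\]
We call $f$ \emph{isotropic} if $f(A)$ depends only on the eigenvalues of $A$. For such $f$, and for $\eps>0$ and $R\ge1$, let $\sigma_\eps(R)$ be the length of the interval
\[
\{s\in(0,1]\mid f(\diag(R/s,R,\dots,R))>\eps R\}.
\]

\begin{teo}\label{split}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Every b-upper semicontinuous, translation and dually epi-translation invariant valuation on $\Cb$ has the form
\begin{equation}\label{splitting}
Z(u)=\Phi(\dom u)+Z_f(u),
\end{equation}
where $f\in\Q$ and $\Phi$ is an upper semicontinuous, translation invariant valuation on $\K^n$.
\item[(b)] The rotation invariant valuations in (a) are precisely the functionals \eqref{splitting} in which $\Phi$ is an upper semicontinuous, rigid motion invariant valuation and $f\in\Q$ is isotropic with
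\begin{equation}\label{growth}
\int_1^\infty\sigma_\eps(R)\dif R<\infty\qquad\text{for every }\eps>0.
\end{equation}
\item[(c)] The simple, $\tau$-upper semicontinuous, translation and dually epi-translation invariant valuations on $\Clp$ are precisely the functionals \eqref{splitting} in which $f\in\Q$ and $\Phi$ is a simple, upper semicontinuous, translation invariant valuation on polytopes.
\end{itemize}
\end{teo}

Here \emph{simple} means vanishing whenever the body or domain has dimension less than $n$. Part (a) is only a representation: without rotation invariance we do not determine which $f$ occur. We also leave open whether \eqref{splitting} holds for rotation invariant valuations on $\Cld$.

The only classification result used in the proofs is Theorem~\ref{LR}. In the interior of the domain we borrow two ideas of Ludwig and Reitzner \cite{LR}, which were adapted to functions in \cite{B}: regularization by adding segments, and packing small pieces of a function into a quadric. The main new point is the treatment of the boundary. For Theorem~\ref{main}, we bend the domain by piecewise shears built from the boundary values of $u$. This does not decrease the normalized valuation, and afterwards the boundary values can be cancelled by adding a convex Lipschitz function.

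Section~\ref{background} contains background material and Section~\ref{dual} the dual statements. The main results are proved in Section~\ref{proofs}, using three propositions whose proofs are given in Appendix~\ref{appendix}.

\section{Background}\label{background}

\subsection{Preliminaries}
We write $B^n$ for the Euclidean unit ball, $\|\cdot\|_1$ for the $\ell_1$-norm, and $q=q_{\Id}$. The function $\I_K$ is $0$ on $K$ and $\infty$ elsewhere. Cubes and boxes are parallel to the axes, and boxes may be degenerate. A \emph{piecewise affine} function is a maximum of finitely many affine functions. We use two standard facts \cite[Proposition~7.4 and Theorem~7.17]{RW}. An increasing sequence in $\Conv(\R^n)$ epi-converges to its supremum, and epi-convergence to $u$ implies uniform convergence on compact subsets of $\interior\dom u$.

\begin{lema}\label{conv}
\begin{itemize}
\item[(a)] L-convergence implies $\tau$-convergence and b-convergence. If $u_k$ is b-convergent to $u$, then $\dom u_k\to\dom u$.
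\item[(b)] Let $u_k$ be $\tau$-convergent to $u$. If every $\dom u_k$ is $n$-dimensional, then $u_k,u\in\CL$ and $u_k$ is L-convergent to $u$. If no $\dom u_k$ is $n$-dimensional, then neither is $\dom u$.
\item[(c)] If finite convex functions $v_k$ converge pointwise to $v:\R^n\to\R$ and $K_k\to K$ in $\K^n$, then $v_k+\I_{K_k}$ is L-convergent to $v+\I_K$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Each $x\in\dom u$ is a limit of points $x_k$ with $u_k(x_k)\to u(x)$. Hence, under L- or b-convergence, the finite values of the $u_k$ on any bounded set are uniformly bounded. It follows that every cluster point of a sequence $y_k\in\dom u_k$ lies in $\dom u$. Thus $\dom u_k\to\dom u$ by \cite[Theorem~1.8.8]{Schneider}. In particular the domains are uniformly bounded, which gives the remaining assertion.

(b) Functions in $\Conv(\R^n)$ are continuous along segments in their domains. So a Lipschitz bound on a non-empty interior extends to the domain, and it passes to the limit along the points $x_k$ above. If $\dom u$ contains a ball, then $u_k$ is eventually finite on a smaller ball.

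(c) The $v_k$ converge uniformly and are uniformly Lipschitz on bounded sets.
\end{proof}

\subsection{Hessians and the Monge--Amp\`ere Measure}
By Aleksandrov's theorem, $u\in\Conv(\R^n)$ has a second-order Taylor expansion at almost every point of its domain. At these \emph{normal} points $\D u$ denotes the Hessian, and elsewhere we put $\D u=0$. The gradients and Hessians of mollifications of $u$ converge to those of $u$ at every normal point. Two convex functions have the same Hessian at almost every point where their values agree. Consequently, for $f\in\Q$, the functional $Z_f$ is a simple, translation and dually epi-translation invariant valuation wherever it is finite.

For a convex function $w$, the function $\det\D w$ is the density of the absolutely continuous part of the Monge--Amp\`ere measure $\MA(w;E)=V_n(\partial w(E))$; see \cite[Section~4]{McCann}. Taking $w=q+u/R$, we obtain
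\begin{equation}\label{area}
\int_{\{\|\nabla u\|\le aR\}}\det\Big(\Id+\frac{\D u(x)}R\Big)\dif x\le V_n(\dom u+aB^n)
\end{equation}
for $u\in\Cb$ and $a,R>0$. Sets defined in terms of $\nabla u$ are understood to consist of normal points.

\subsection{Infimal Convolution}\label{infconv}
The infimal convolution is $(u\ic w)(x)=\inf_y(u(y)+w(x-y))$. If $u$ is convex and $L$-Lipschitz on its domain for a norm $|\cdot|$, then $u\ic L|\cdot|$ is a convex $L$-Lipschitz extension of $u|_{\dom u}$ to $\R^n$. So every element of $\CL$ has the form $v+\I_K$ with $v$ convex and Lipschitz on $\R^n$.

If $\dom u$ and $\dom w$ are boxes on which $u$ and $w$ are $L$-Lipschitz for $\|\cdot\|_1$, then the same is true of $u\ic w$. Indeed, let $x=y+z$ with $y\in\dom u$ and $z\in\dom w$, and let $x'\in\dom u+\dom w$. Arguing in each coordinate, we find a decomposition $x'=y'+z'$ of the same kind with $\|y-y'\|_1+\|z-z'\|_1=\|x-x'\|_1$.

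Let $v:\R^n\to\R$ be convex and $L$-Lipschitz for $\|\cdot\|_1$. Its \emph{Moreau envelopes} $v_s=v\ic(q/s)$ converge to $v$ as $s\to0$. The function $q/s-v_s$ is convex, being a supremum of affine functions. The infimum defining $v_s(x)$ is attained at a point $y$ with $(x-y)/s\in\partial v(y)$, so that $x-y\in LsC$.

\section{Dual Results}\label{dual}

The Legendre transform $u^*(y)=\sup_x(\langle x,y\rangle-u(x))$ maps $\Cld$ and $\Cb$ onto spaces $\Cld^*$ and $\Cb^*$ of finite convex functions, to which we transfer the notions of convergence. The first space is studied in \cite{BL}. The second consists of the functions $h_K(\cdot,-1)$, where $h_K$ is the support function of $K\in\K^{n+1}$. Convergence in it means pointwise convergence of functions coming from a bounded family of bodies.

The Legendre transform preserves the valuation property \cite{CLM20} and $\SL$ invariance, and it interchanges translations with the addition of linear functions. For $v=u^*$ we have $V_n(\dom u)=\MA(v;\R^n)$. Moreover, $\nabla u$ maps $\{\det\D u>0\}$ bijectively onto $\{\det\D v>0\}$, with inverse Hessians at corresponding points \cite[Appendix]{McCann}. The area formula therefore gives
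\[
\int_{\dom u}\zeta(\det\D u(x))\dif x=\int_{\R^n}\xi(\det\D v(y))\dif y,\qquad \xi(t)=t\,\zeta(1/t),\quad \xi(0)=0,
\]
as in \cite{BL}. Since $\zeta\mapsto\xi$ is an involution of $\conc$, Theorems~\ref{main} and~\ref{bounded} translate as follows.

\begin{teo}
Let $n\ge2$. The upper semicontinuous, equi-affine and dually epi-translation invariant valuations on $\Cld^*$ are the functionals
\[
v\mapsto c_0+c_1\MA(v;\R^n)+c_2\,\Omega(\dom v^*)+\int_{\R^n}\xi(\det\D v(y))\dif y
\]
with $c_0,c_1\in\R$, $c_2\ge0$ and $\xi\in\conc$. On $\Cb^*$ the same holds with the additional condition $\int_0^1(\xi(t)/t)^{n+1}\dif t<\infty$.
\end{teo}

\section{Proofs of the Main Results}\label{proofs}

Throughout, $X$ is one of the spaces $\Clp$, $\Cld$, $\CL$, $\Cb$, with its own notion of convergence. A valuation on $X$ is \emph{admissible} if it is upper semicontinuous, translation invariant and dually epi-translation invariant. In Subsections~\ref{hess} and~\ref{reduction} we allow $n=1$.

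\subsection{Hessian Integrals}\label{hess}

The following proposition is proved in Appendix~\ref{appusc}.

\begin{prop}\label{usc}
Let $f\in\Q$, let $u_k$ be b-convergent to $u$, and suppose that
\begin{equation}\label{tail}
\lim_{R\to\infty}\ \sup_k\int_{\{\|\nabla u_k\|>R\}}f(\D u_k(x))\dif x=0.
\end{equation}
Then all $Z_f(u_k)$ are finite and $\limsup_kZ_f(u_k)\le Z_f(u)$.
\end{prop}

By Lemma~\ref{conv}, it follows that $Z_f$ is admissible on $\CL$, $\Cld$ and $\Clp$ for every $f\in\Q$.

\begin{lema}\label{det}
\begin{itemize}
\item[(a)] If $f\in\Q$, $A\in\Sp$ and $e\in\R^n$, then $t\mapsto f(A+t\,e\otimes e)$ is concave on $[0,\infty)$.
\item[(b)] The functions $f\in\Q$ with $f(\varphi^tA\varphi)=f(A)$ for all $A\in\Sp$ and $\varphi\in\SL$ are exactly the functions $\zeta\circ\det$ with $\zeta\in\conc$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Let $g_k(0)=g_k'(0)=0$, where $g_k''$ has period $1/k$ and takes the values $s,t\ge0$ in the proportions $\theta$ and $1-\theta$. Then $q_A+g_k(\langle\cdot,e\rangle)+\I_C$ is L-convergent to $q_{A'}+\I_C$ with $A'=A+(\theta s+(1-\theta)t)\,e\otimes e$. Proposition~\ref{usc} gives
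\[
\theta f(A+s\,e\otimes e)+(1-\theta)f(A+t\,e\otimes e)\le f(A').
\]

(b) Let $f$ be invariant and put $\zeta(t)=f(\diag(t,1,\dots,1))$, which is concave by (a). Then $f(A)=\zeta(\det A)$ for invertible $A$. Applying (Q1) and (Q2) to $t^{1/n}\Id$ shows that $\zeta\in\conc$. For singular $A$ we get $f(A)\le\zeta(\det(A+\eta\,\Id))\to0$ as $\eta\to0$.

Conversely, every $\zeta\in\conc$ is continuous and non-decreasing, so $\zeta\circ\det$ satisfies (Q1) and (Q2). Let $w$ be a perturbation of $q_A$ in $C$. The integral of the Jacobian of a smooth map depends only on its boundary values. Hence mollification and Fatou's lemma give $\int_C\det\D w\le V_n(C)\det A$, and (Q3) follows from Jensen's inequality.
\end{proof}

The next proposition, proved in Appendix~\ref{appgrowth}, decides when \eqref{tail} is automatic.

\begin{prop}\label{steep}
Let $n\ge2$ and let $f\in\Q$ be isotropic.
\begin{itemize}
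\item[(a)] If \eqref{growth} holds, then every b-convergent sequence satisfies \eqref{tail}.
\item[(b)] If \eqref{growth} fails, then there is a sequence $u_k$ with $\dom u_k=B^n$ that is b-convergent to $\I_{B^n}$ and satisfies $\inf_kZ_f(u_k)>0$.
\item[(c)] For $f=\zeta\circ\det$, condition \eqref{growth} is equivalent to \eqref{zetacond}.
\end{itemize}
\end{prop}

\subsection{Reduction to the Boundary}\label{reduction}

Let $Z$ be admissible on $X$, and define
\[
\Phi(K)=Z(\I_K),\qquad Y(u)=Z(u)-\Phi(\dom u).
\]
Then $\Phi$ is an upper semicontinuous, translation invariant valuation on $\K^n$, or on polytopes if $X=\Clp$. The valuation $Y$ has the invariance properties of $Z$, vanishes on indicator functions, and is upper semicontinuous \emph{along sequences with a fixed domain}.

For a functional $F$ we write $F(u;P)=F(u+\I_P)$, which is taken to be $0$ if $P\cap\dom u=\emptyset$. If a hyperplane $H$ bounds the closed half-spaces $H^\pm$, then
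\begin{equation}\label{cut}
Y(u)=Y(u;H^+)+Y(u;H^-)-Y(u;H).
\end{equation}

\begin{lema}\label{mono}
Let $u\in X$. If $p$ is piecewise affine, then $Y(u+p)=Y(u)$. If $v$ is convex and Lipschitz on $\dom u$, then $0\le Y(u)\le Y(u+v)$.
\end{lema}

\begin{proof}
Apply \eqref{cut} successively with all hyperplanes on which two affine pieces of $p$ agree. This writes $Y(u+p)-Y(u)$ as a signed sum of terms $Y(u+p;P)-Y(u;P)$ with $p$ affine on $P$. All these terms vanish.

There are piecewise affine $p_k$ such that $p_k+\I_{\dom u}$ increases to $u$, with bounded slopes if $u\in\CL$. This sequence converges in $X$, so $Y(u)\ge\limsup_kY(p_k+\I_{\dom u})=0$. Approximating $v$ in the same way gives $Y(u+v)\ge Y(u)$.
\end{proof}

The following estimate will be used to show that $Y$ is simple. We write points of $\R^n$ as $(y,t)\in\R^{n-1}\times\R$.

\begin{lema}\label{wedge}
Let $X$ be $\CL$ or $\Cb$, and let $g\in X$ be non-negative with domain $K\times\{0\}$. For $m,h>0$, put
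\[
g_+=\max\{g(y,0)-mt,0\}+\I_{K\times[0,h]},\qquad g_-=\max\{g(y,0)+mt,0\}+\I_{K\times[-h,0]}.
\]
Then $Y(g)\le Y(g_+)+Y(g_-)$.
\end{lema}

\begin{proof}
The function $U=\max\{0,\,g(y,0)+mt,\,2mt\}+\I_{K\times[-h,h]}$ lies in $X$. It equals $g_-$ for $t\le0$, $g_++2mt$ for $t\ge0$, and $g$ for $t=0$. Hence $0\le Y(U)=Y(g_+)+Y(g_-)-Y(g)$.
\end{proof}

Call $F:X\to[0,\infty)$ \emph{additive} if it is simple and $F(u)=F(u;H^+)+F(u;H^-)$ for all $u$ and $H$. For $n$-dimensional polyhedra $P_1,\dots,P_m$ we then have
\begin{equation}\label{additive}
\begin{aligned}
F(u)&\ge\textstyle\sum_iF(u;P_i)&&\text{if the $P_i$ have disjoint interiors,}\\
F(u)&\le\textstyle\sum_iF(u;P_i)&&\text{if the $P_i$ cover $\dom u$,}
\end{aligned}
\end{equation}
as one sees by cutting with all their facet hyperplanes. If $Y$ is simple, then it is additive. In this case $Y$ can be computed on polytopes; the proof is in Appendix~\ref{appint}.

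\begin{prop}\label{interior}
If $Y$ is simple, then $f(A)=Y(q_A;C)/V_n(C)$ defines a function $f\in\Q$, and
\[
Y(v;P)=\int_Pf(\D v(x))\dif x
\]
for every convex $v:\R^n\to\R$ and every polytope $P$.
\end{prop}

Suppose that $Y$ is simple. If $Z$ is invariant under $\varphi\in\SL$, the proposition shows that $f(\varphi^tA\varphi)=f(A)$. Exhausting $\interior\dom u$ by polytopes and using \eqref{additive}, we also get $Z_f(u)\le Y(u)$ for every $u\in X$. Thus the \emph{remainder}
\[
W=Y-Z_f
\]
is additive, satisfies $0\le W\le Y$, and vanishes on Lipschitz functions with polytopal domain. Our goal is to prove that $W=0$.

\begin{lema}\label{compare}
Suppose that $Y$ is simple. Let $u,w\in X$, and let $\Gamma$ be a compact set such that $W(u;Q)=0$ for every cube $Q$ disjoint from $\Gamma$. If $w=u+v$ in a neighborhood of $\Gamma$ for some convex $v:\R^n\to\R$, then $W(u)\le Y(w)$.
\end{lema}

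\begin{proof}
Take a cubical grid so fine that the cubes $Q_1,\dots,Q_m$ meeting $\Gamma$ lie in that neighborhood. By \eqref{additive} and Lemma~\ref{mono},
\[
W(u)=\sum_iW(u;Q_i)\le\sum_iY(u;Q_i)\le\sum_iY(w;Q_i)\le Y(w).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{bounded} and~\ref{split}}

\begin{proof}[Proof of Theorem~\ref{split}]
(a) Let $g\in\Cb$ have a lower-dimensional domain. After a choice of coordinates and the addition of a constant, Lemma~\ref{wedge} applies with $h=1$. As $m\to\infty$, the functions $g_\pm$ are b-convergent to the indicator functions of their domains, which do not depend on $m$. Hence $Y(g_\pm)\to0$ and $Y(g)=0$. So $Y$ is simple.

Now let $K=\dom u$ be $n$-dimensional. We may assume that $0\in\interior K$ and $1\le u\le a$ on $K$. Let $\|\cdot\|_K$ be the gauge function of $K$ and put
\[
w_k=\max\{u+k(\|\cdot\|_K-1),\,0\}.
\]
Then $\dom w_k=K$, we have $0\le w_k\le a$ on $K$, and $w_k=0$ on $(1-a/k)K$ for $k>a$. So $w_k$ is b-convergent to $\I_K$. Near $\bd K$ we have $w_k=u+k(\|\cdot\|_K-1)$. Lemma~\ref{compare} with $\Gamma=\bd K$ gives $W(u)\le\limsup_kY(w_k)\le Y(\I_K)=0$. This proves \eqref{splitting}.

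(b) If $Z$ is rotation invariant, then so is $\Phi$, and $f$ is isotropic. Since $Z_f=Y$ is upper semicontinuous along sequences with domain $B^n$, Proposition~\ref{steep}(b) forces \eqref{growth}. The converse follows from Lemma~\ref{conv}(a) and Propositions~\ref{usc} and~\ref{steep}(a).

(c) If $Z$ is simple, then so are $\Phi$ and $Y$, and Proposition~\ref{interior} gives \eqref{splitting}. The converse follows from Lemma~\ref{conv} and Proposition~\ref{usc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Combine Theorem~\ref{split}(b) with Theorem~\ref{LR}, Lemma~\ref{det}(b) and Proposition~\ref{steep}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The functions $g_\pm$ and $w_k$ used above have unbounded Lipschitz constants, so both steps need a different argument on $\CL$. We begin with the remainder.

\begin{prop}\label{shear}
Let $n\ge2$, and let $Z$ be admissible and equi-affine invariant on $\CL$. If $Y$ is simple, then $Z$ has the form \eqref{formula}.
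\end{prop}

\begin{proof}
By Theorem~\ref{LR} and Lemma~\ref{det}(b), we have $\Phi=c_0+c_1V_n+c_2\Omega$ with $c_2\ge0$, and $f=\zeta\circ\det$ with $\zeta\in\conc$. It remains to show that $W=0$. The valuation
\[
Z_0(u)=Z(u)-c_0-c_1V_n(\dom u)=c_2\Omega(\dom u)+Z_f(u)+W(u)
\]
is admissible, equi-affine invariant and additive.

\emph{Step 1: localization.} Let $v$ be convex and Lipschitz on $\R^n$, and let $K\in\K^n$ be $n$-dimensional. Near each of its boundary points, $K$ coincides in suitably rotated coordinates with a body
\[
D=\{(y,t)\mid y\in P,\ \phi(y)\le t\le h\},
\]
where $P\subset\R^{n-1}$ is a cube, $\phi:\R^{n-1}\to\R$ is convex, and $h>\max_P\phi$. In a sufficiently fine grid, each cube $Q$ meeting $\bd K$ satisfies $K\cap Q=D\cap Q$ for one of these bodies, and then $W(v;K\cap Q)\le W(v;D)$. The other cubes contribute nothing to $W(v;K)$. It therefore suffices to prove that $W(v;D)=0$.

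After adding a multiple of $t$ to $v$, there is $M>0$ such that $v$ is non-increasing in $t$ and $v+Mt$ is non-decreasing in $t$. The second property implies that
\[
\psi(y)=v(y,\phi(y))+M\phi(y)
\]
is convex on $\R^{n-1}$. Adding a constant to $v$, we may assume that $0\le\psi\le a$ on $P$ for some $a>0$.

\emph{Step 2: bending.} Fix $\eps>0$. For a convex function $p:\R^{n-1}\to\R$ with $p\le\eps a$ on $P$, put
\[
v_p(y,t)=v(y,t-p(y)),\qquad D_p=\{(y,t)\mid y\in P,\ \phi(y)+p(y)\le t\le h+\eps a\}.
\]
The function $v_p$ is convex because $v$ is non-increasing in $t$. We claim that
\begin{equation}\label{bend}
Z_0(v;D)\le Z_0(v_p;D_p).
\end{equation}
If $p$ is piecewise affine, dissect $P$ into polytopes $P_i$ on which $p$ is affine. On $P_i\times\R$ the shear $(y,t)\mapsto(y,t+p(y))$ agrees with an equi-affine map. Hence
\begin{align*}
Z_0\big(v_p;D_p\cap(P_i\times\R)\big)&=Z_0\big(v;\{(y,t)\mid y\in P_i,\ \phi(y)\le t\le h+\eps a-p(y)\}\big)\\
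&\ge Z_0\big(v;D\cap(P_i\times\R)\big),
\end{align*}
where the inequality comes from cutting with $\{t=h\}$. Summing over $i$ gives \eqref{bend}. For general $p$, approximate from below by piecewise affine functions and use Lemma~\ref{conv}(c) and the upper semicontinuity of $Z_0$.

\emph{Step 3: the bent function has no remainder.} Take $p=\eps\psi$, and let
\[
u_\eps=v_p+\I_{D_p},\qquad\Gamma=\{(y,\phi(y)+\eps\psi(y))\mid y\in P\}.
\]
If a cube $Q$ misses $\Gamma$, then $Q\cap(P\times\R)$ lies entirely above or entirely below $\Gamma$. So $Q\cap D_p$ is a polytope or empty, and $W(u_\eps;Q)=0$. Consider the convex function
\[
g(y,t)=\Big(M+\frac1\eps\Big)\phi(y)-\frac t\eps .
\]
On $\Gamma$ we have $u_\eps=\psi-M\phi$ and $g=M\phi-\psi$. Thus $u_\eps+g$ vanishes on $\Gamma$. As it decreases in $t$, it is non-positive on $D_p$. For $\delta>0$, the function $w_\delta=\max\{u_\eps+g,-\delta\}$ therefore equals $u_\eps+g$ near $\Gamma$, has domain $D_p$, and is L-convergent to $\I_{D_p}$ as $\delta\to0$. By Lemma~\ref{compare},
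\[
W(u_\eps)\le\limsup_{\delta\to0}Y(w_\delta)\le0.
\]

\emph{Step 4: conclusion.} Steps 2 and 3 give $Z_0(v;D)\le c_2\Omega(\dom u_\eps)+Z_f(u_\eps)$. As $\eps\to0$, the functions $u_\eps$ are L-convergent to $v+\I_D$ by Lemma~\ref{conv}(c). Since $\Omega$ and $Z_f$ are upper semicontinuous and $c_2\ge0$, we obtain $Z_0(v;D)\le c_2\Omega(D)+Z_f(v;D)$. This means that $W(v;D)=0$.
\end{proof}

\begin{lema}\label{simple}
Let $n\ge2$. If $n\ge3$, assume that Theorem~\ref{main} holds on $\Conv_{\mathrm L}(\R^{n-1})$. If $Z$ is admissible and equi-affine invariant on $\CL$, then $Y$ is simple.
\end{lema}

\begin{proof}
Let $d=n-1$. The restriction of $Z$ to functions with domain in $\R^d$ is an admissible valuation on $\Conv_{\mathrm L}(\R^d)$. It is $\mathrm{GL}_d(\R)$ invariant, since each element of this group extends to an element of $\SL$. On these functions $Y(u)=\int\gamma(\det\D u)$ for some $\gamma\in\conc$, where the Hessian and the integral are taken in $\R^d$. For $d\ge2$ this is the assumption. For $d=1$ it follows from Proposition~\ref{interior} and Lemma~\ref{det}(b), as $Y$ vanishes on functions whose domain is a point.

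As in \cite{B}, invariance under dilations gives $\lambda^{-d}\gamma(\lambda^{2d})=\gamma(1)$ for $\lambda>0$. So there is $c\ge0$ such that
\begin{equation}\label{root}
Y(u)=c\int_{\dom u}\sqrt{\det\D(u|_H)}\dif\mathcal H^{d}
\end{equation}
whenever $\dom u$ lies in a hyperplane $H$. We show that $c=0$ by placing small paraboloids on the facets of a truncated ball.

Fix $M>0$. For small $r>0$, choose unit vectors $\nu_1,\dots,\nu_N$ with mutual distances greater than $4r$, where $N\ge a_nr^{-d}$ and $a_n>0$ depends only on $n$. The caps $\{x\in B^n\mid\langle x,\nu_i\rangle\ge1-2r^2\}$ are pairwise disjoint. Let $y_i$ be the orthogonal projection of $x$ to $\nu_i^\perp$, and put
\[
t_i=1-r^2-\langle x,\nu_i\rangle,\qquad g_i=M(\|y_i\|^2-4t_i).
\]
On $B^n$ we have $\|y_i\|^2\le2(t_i+r^2)$, and hence $g_i\le2M(r^2-t_i)$. Define
\[
K_r=\{x\in B^n\mid t_1,\dots,t_N\ge0\},\qquad u_r=\max\{0,g_1,\dots,g_N\}+\I_{K_r}.
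\]
On $K_r$ the function $u_r$ is $6M$-Lipschitz and satisfies $0\le u_r\le2Mr^2$. So $u_r$ is L-convergent to $\I_{B^n}$ as $r\to0$.

The function $u_r$ vanishes on the sections $K_r\cap\{t_i=r^2\}$ and on the part of $K_r$ outside the caps. By \eqref{cut},
\[
Y(u_r)=\sum_{i=1}^NY\big(\max\{g_i,0\};\,B^n\cap\{0\le t_i\le r^2\}\big).
\]
Fix $i$ and use $(y,t)=(y_i,t_i)$ as coordinates. With $Q=[-r/\sqrt d,r/\sqrt d\,]^d$, the prism $Q\times[0,r^2]$ lies in $B^n$, because $r^2+(1-r^2)^2\le1$. Cut it out of the $i$th domain along its lateral hyperplanes. These are parallel to the $t$-axis, and $\max\{g_i,0\}$ is piecewise affine in $t$. So the sections contribute zero to \eqref{cut}, by \eqref{root}. Since $Y\ge0$, the $i$th term is at least $Y(g_+)$, where $g_\pm$ are the functions of Lemma~\ref{wedge} for
\[
g=M\|y\|^2+\I_{Q\times\{0\}},\qquad m=4M,\qquad h=r^2.
\]
The rotation that reverses $t$ and one coordinate of $y$ interchanges $g_+$ and $g_-$. Hence $Y(g_+)\ge Y(g)/2$, and \eqref{root} yields
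\[
Y(u_r)\ge\frac N2\,c\,(2M)^{d/2}\Big(\frac{2r}{\sqrt d}\Big)^d\ge a_n'\,c\,M^{d/2}
\]
with $a_n'>0$ depending only on $n$. By Theorem~\ref{LR}, $\Phi(K_r)\ge c_0-|c_1|V_n(B^n)$. Therefore
\[
Z(\I_{B^n})\ge\limsup_{r\to0}Z(u_r)\ge c_0-|c_1|V_n(B^n)+a_n'\,c\,M^{d/2}.
\]
As $M$ is arbitrary, $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functional \eqref{formula} has the stated properties on both spaces by Theorem~\ref{LR}, Lemma~\ref{conv}, Proposition~\ref{usc} and Lemma~\ref{det}(b). On $\CL$, the converse follows from Lemma~\ref{simple} and Proposition~\ref{shear} by induction on $n$.

Now let $Z$ be admissible and equi-affine invariant on $\Cld$. Its restriction to $\CL$ has the form \eqref{formula}, and this covers all functions with $n$-dimensional domain. Suppose that $\dom u$ is lower-dimensional, and let $x_0\in\dom u$. The functions $u_k=u+k\|\cdot-x_0\|_1$ increase to $u(x_0)+\I_{\{x_0\}}$. Their domains have empty interior, so they are $\tau$-convergent. By Lemma~\ref{mono},
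\[
c_0\le c_0+Y(u)=Z(u)=\lim_{k\to\infty}Z(u_k)\le Z(\I_{\{x_0\}})=c_0 .
\]
Thus \eqref{formula} holds for $u$ as well.
\end{proof}

\appendix
\section{Appendix}\label{appendix}

\subsection{Proof of Proposition~\ref{usc}}\label{appusc}

We use the blow-up method of Fonseca and M\"uller \cite{FM}; see \cite{DST} for a related result on positive matrix fields. The usual cut-off is replaced by a gluing that preserves convexity.

\begin{lema}\label{glue}
For $\eta>0$ and $0<\theta<1$ there is $\gamma>0$ with the following property. If $A\in\Sp$, $r>0$, and $v$ is convex with $|v-q_A|\le\gamma r^2$ on $rC$, then there is a perturbation $w$ of $q_{A+\eta\Id}$ in $rC$ such that $w-v$ agrees on $\theta rC$ with a smooth convex function on $\R^n$.
\end{lema}

\begin{proof}
Fix $\theta'\in(\theta,1)$ and a smooth function $\chi$ that equals $1$ on $\theta C$ and $-1$ outside $\theta'C$. Choose $\gamma>0$ so that $\eta q+\gamma\chi$ is convex. Then $h=\eta q+\gamma r^2\chi(\cdot/r)$ is convex. We have $v+h\ge q_{A+\eta\Id}$ on $\theta rC$, and the reverse inequality holds on $rC\setminus\theta'rC$. Let $w=\max\{v+h,q_{A+\eta\Id}\}$ on $rC$ and $w=q_{A+\eta\Id}$ elsewhere. This function is locally convex, hence convex, and it equals $v+h$ on $\theta rC$.
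\end{proof}

\begin{proof}[Proof of Proposition~\ref{usc}]
The functions $g_k=f(\D u_k)$ vanish outside a fixed bounded set. By (Q1) and (Q2), for each $\eps>0$ there is $c_\eps$ with $f(A)\le c_\eps+\eps\det(\Id+A)$ on $\Sp$. For a measurable set $E$, inequality \eqref{area} gives
\[
\int_Eg_k\le\int_{\{\|\nabla u_k\|>R\}}g_k+\eps V_n(\dom u_k+RB^n)+c_\eps V_n(E).
\]
Choosing first $R$ and then $\eps$, we see that the $g_k$ are bounded in $L^1$ and uniformly integrable. Pass to a subsequence that realizes $\limsup_kZ_f(u_k)$ and converges weakly in $L^1$ to a function $g$. By Lemma~\ref{conv}(a), $g=0$ almost everywhere outside $\dom u$. It suffices to show that $g(x_0)\le f(\D u(x_0))$ at each Lebesgue point $x_0$ of $g$ that is normal for $u$.

After a translation and the subtraction of an affine function, $x_0=0$ and $u=q_A+o(\|x\|^2)$. Fix $\eta$ and $\theta$. If $r$ is small and $k$ is large depending on $r$, then $|u_k-q_A|\le\gamma r^2$ on $rC$. Lemma~\ref{glue}, (Q1) and the rescaled condition (Q3) give
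\[
\int_{\theta rC}g_k\le\int_{rC}f(\D w)\le f(A+\eta\,\Id)\,V_n(rC).
\]
Letting $k\to\infty$ and then $r\to0$, we get $g(0)\le\theta^{-n}f(A+\eta\,\Id)$. Now let $\theta\to1$ and $\eta\to0$, and use (Q1).
\end{proof}

\subsection{Proof of Proposition~\ref{interior}}\label{appint}

Throughout this subsection $Y$ is simple and $f(A)=Y(q_A;C)/V_n(C)$. We use \eqref{additive} and the upper semicontinuity of $Y$ on a fixed domain without further mention.

Translates of $q_A$ differ from $q_A$ by affine functions, so $Y(q_A;\cdot)$ is translation invariant. Dissecting $C$ into congruent cubes and approximating a polytope $P$ by such cubes from inside and outside, we get
\begin{equation}\label{quadratic}
Y(q_A;P)=f(A)V_n(P).
\end{equation}
Property (Q1) follows from Lemma~\ref{mono} and Lemma~\ref{conv}(c).

\begin{lema}\label{lower}
For convex $v:\R^n\to\R$ and every polytope $P$, we have $Y(v;P)\ge\int_Pf(\D v)$.
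\end{lema}

\begin{proof}
Let $v$ be smooth and $\eta>0$. Dissect $P$ into small polytopes $P_i$ for which there are $A_i\in\Sp$ with $\D v\le A_i\le\D v+\eta\,\Id$ on $P_i$. By Lemma~\ref{mono} and \eqref{quadratic},
\[
Y(v+\eta q;P)\ge\sum_if(A_i)V_n(P_i)\ge\int_Pf(\D v).
\]
Letting $\eta\to0$ proves the smooth case. In general, let $v_k$ be mollifications of $v$. At each normal point, $\D v_k+\eta\,\Id\ge\D v$ for large $k$. Fatou's lemma gives
\[
Y(v+\eta q;P)\ge\limsup_{k\to\infty}\int_Pf(\D v_k+\eta\,\Id)\ge\int_Pf(\D v),
\]
and we let $\eta\to0$ again.
\end{proof}

\begin{lema}\label{density}
The function $f$ satisfies (Q3). If $v:\R^n\to\R$ and $\lambda q-v$ are both convex for some $\lambda>0$, then $Y(v;P)=\int_Pf(\D v)$ for every cube $P$.
\end{lema}

\begin{proof}
Let $r_k\to0$, and let $w_k$ be a perturbation of $q_A$ in $r_kC$. The function
\[
\tilde w_k=q_A+\sum_{z\in2r_k\mathbb Z^n}(w_k-q_A)(\cdot-z)
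\]
equals $w_k(\cdot-z)$ plus an affine function on each cell $z+r_kC$, and it equals $q_A$ near the boundaries of the cells. So it is convex, and by convexity $\tilde w_k\to q_A$ pointwise. Since $C$ contains $(1+o(1))r_k^{-n}$ cells,
\begin{equation}\label{periodic}
\limsup_{k\to\infty}\frac{Y(w_k;r_kC)}{V_n(r_kC)}\le\limsup_{k\to\infty}\frac{Y(\tilde w_k;C)}{V_n(C)}\le f(A).
\end{equation}
Taking $w_k=r_k^2\,w(\cdot/r_k)$ and using Lemma~\ref{lower}, we obtain (Q3).

Now dissect $P$ into $2^{kn}$ congruent cubes. For almost every $x\in P$ exactly one of them contains $x$; call it $Q_k(x)$, and put $g_k(x)=Y(v;Q_k(x))/V_n(Q_k(x))$. Then $\int_Pg_k=Y(v;P)$, and $g_k\le f(\lambda\,\Id)$ by Lemma~\ref{mono}.

Let $x$ be normal with $\D v(x)=A$. Fix $\eta$ and $\theta$, and write $Q_k(x)=z_k+\theta r_kC$. Up to an affine function, $v(z_k+\cdot)$ differs from $q_A$ by $o(r_k^2)$ on $r_kC$. For large $k$, Lemma~\ref{glue} yields a perturbation $w_k$ of $q_{A+\eta\Id}$ in $r_kC$, and Lemma~\ref{mono} gives
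\[
Y(v;Q_k(x))\le Y(w_k;\theta r_kC)\le Y(w_k;r_kC).
\]
By \eqref{periodic}, $\limsup_kg_k(x)\le\theta^{-n}f(A+\eta\,\Id)$. Letting $\theta\to1$ and $\eta\to0$, we get $\limsup_kg_k(x)\le f(A)$. The reverse Fatou lemma now gives $Y(v;P)\le\int_Pf(\D v)$, and Lemma~\ref{lower} gives equality.
\end{proof}

\begin{lema}\label{thin}
If $v:\R^n\to\R$ is convex and $F$ is a polytope of dimension less than $n$, then $Y(v;F+\delta C)\to0$ as $\delta\to0$. Moreover, $f$ satisfies (Q2).
\end{lema}

\begin{proof}
Let $P$ be a polytope, $e\in\R^n$ and $s,t\ge0$. The polytopes $P+[-se,0]$ and $P+[0,te]$ have union $P+[-se,te]$ and intersection $P$. So $s\mapsto\Phi(P+[0,se])-\Phi(P)$ solves Cauchy's functional equation on $[0,\infty)$. Being upper semicontinuous, it is linear. Thus $\Phi(F+\sum_i[-s_ie_i,s_ie_i])$ is affine in each $s_i\ge0$, where $e_1,\dots,e_n$ is the standard basis. It is therefore a polynomial, and $\Phi(F+\delta C)\to\Phi(F)$. The upper semicontinuity of $Z$ now gives $\limsup_{\delta\to0}Y(v;F+\delta C)\le Y(v;F)=0$.

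Let $\|A_k\|\to\infty$, where $A_k\in\Sp$ has eigenvalues $\lambda_{k,i}$ and orthonormal eigenvectors $e_{k,i}$. The parallelepiped
\[
P_k=\{x\mid|\langle x,e_{k,i}\rangle|\le(1+\lambda_{k,i})^{-1}\text{ for all }i\}
\]
has volume $2^n/\det(\Id+A_k)$. The restriction of $q_{A_k}$ to $P_k$ extends to a convex $\sqrt n$-Lipschitz function $v_k$ on $\R^n$. Every subsequence has a further subsequence along which $v_k$ converges to a finite convex function $v$ and $P_k$ converges to a lower-dimensional parallelepiped $F$. Along it, by \eqref{quadratic},
\[
\limsup_{k\to\infty}\frac{2^nf(A_k)}{\det(\Id+A_k)}=\limsup_{k\to\infty}Y(v_k;P_k)\le\limsup_{k\to\infty}Y(v_k;F+\delta C)\le Y(v;F+\delta C)
\]
for every $\delta>0$. This proves (Q2).
\end{proof}

\begin{lema}\label{segments}
If $u\in\CL$ and $\dom u$ is a box, then $Y(u)\le Y(u\ic(q/s+\I_{\eps C}))$ for all $s,\eps>0$.
\end{lema}

\begin{proof}
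Fix $\lambda\in\R$ and $i$, and put $j_{a,b}(x)=\lambda x_i+\I_{[ae_i,be_i]}(x)$. By Subsection~\ref{infconv}, $u\ic j_{a,b}$ is a Lipschitz function on a box. For $a,b\ge0$, the convexity of $t\mapsto u(x-te_i)+\lambda t$ gives
\[
(u\ic j_{-a,0})\wedge(u\ic j_{0,b})=u\ic j_{-a,b},\qquad(u\ic j_{-a,0})\vee(u\ic j_{0,b})=u .
\]
So $G(b)=Y(u\ic j_{0,b})-Y(u)$ satisfies $G(a+b)=G(a)+G(b)$. Since $mG(b)=G(mb)\ge-Y(u)$ for all $m\in\mathbb N$, we have $G\ge0$.

In $q(x)/s=\sum_ix_i^2/(2s)$, replace each summand by its piecewise linear interpolant at $m+1$ equidistant nodes of $[-\eps,\eps]$, and call the resulting function with domain $\eps C$ $w_m$. Up to a translation and a constant, $w_m$ is an infimal convolution of finitely many functions $j_{0,b}$, with varying $\lambda$ and $i$. Hence $Y(u)\le Y(u\ic w_m)$. The functions $u\ic w_m$ have a common domain, on which they are uniformly Lipschitz and converge uniformly to $u\ic(q/s+\I_{\eps C})$. The claim follows.
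\end{proof}

\begin{proof}[Proof of Proposition~\ref{interior}]
We have shown that $f\in\Q$. By Lemma~\ref{lower}, it remains to prove that $Y(v;P)\le\int_Pf(\D v)$. Since $f(\D v)$ is locally integrable, outer approximation by small cubes reduces this to the case of a cube $P$. We may also assume that $v$ is $L$-Lipschitz on $\R^n$ for $\|\cdot\|_1$, with $L>0$. For $s>0$ put
\[
u=v+\I_P,\qquad w_s=q/s+\I_{LsC},\qquad\tilde u=u\ic L\|\cdot\|_1 .
\]
By Subsection~\ref{infconv}, $u\ic w_s$ is $L$-Lipschitz on $P+LsC$. So $\tilde u\ic w_s=(u\ic w_s)\ic L\|\cdot\|_1$ is a finite convex extension of it, and this extension converges to $\tilde u$ as $s\to0$.

Fix a small $\delta>0$, let $Ls<\delta$, and put $P'=\{x\mid x+\delta C\subset P\}$. On the cube $P'$, the function $u\ic w_s$ equals the Moreau envelope $v_s$. The rest of its domain is covered by the boxes $F+\delta C$, where $F$ runs over the facets of $P$. By Lemmas~\ref{segments} and~\ref{density},
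\[
Y(u)\le Y(u\ic w_s)\le\int_{P'}f(\D v_s)+\sum_FY(\tilde u\ic w_s;F+\delta C).
\]
Letting $s\to0$ and using Proposition~\ref{usc}, we get
\[
Y(u)\le\int_Pf(\D v)+\sum_FY(\tilde u;F+\delta C).
\]
By Lemma~\ref{thin}, the last sum tends to $0$ as $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{steep}}\label{appgrowth}

\begin{lema}\label{level}
Let $u\in\Cb$ satisfy $\dom u\subset\rho B^n$ and $|u|\le\rho$ on $\dom u$. If $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\D u$, then
\[
\int_{\{\nabla u\ne0\}}\|\nabla u\|\prod_{i=2}^n\Big(1+\frac{\lambda_i}{\|\nabla u\|}\Big)\dif x\le c_\rho:=2\rho\,\mathcal H^{n-1}\big(\bd((\rho+1)B^n)\big).
\]
\end{lema}

\begin{proof}
By exhaustion, mollification and Fatou's lemma, it suffices to integrate over the interior of a convex body $K\subset\rho B^n$ near which $u$ is smooth. The hypersurface
\[
M_t=\{x\in\interior K\mid u(x)=t,\ \nabla u(x)\ne0\}
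\]
lies in the boundary of $K_t=K\cap\{u\le t\}$. Its principal curvatures $\kappa_1\ge\dots\ge\kappa_{n-1}$ are the eigenvalues of the form $\D u/\|\nabla u\|$ on the tangent space. By interlacing, $\kappa_{i-1}\ge\lambda_i/\|\nabla u\|$. The map $x\mapsto x+\nabla u(x)/\|\nabla u(x)\|$ sends $M_t$ injectively into $\bd(K_t+B^n)$ with Jacobian $\prod_i(1+\kappa_i)$. As surface area is monotone on convex bodies,
\[
\int_{M_t}\prod_{i=2}^n\Big(1+\frac{\lambda_i}{\|\nabla u\|}\Big)\dif\mathcal H^{n-1}\le\mathcal H^{n-1}\big(\bd((\rho+1)B^n)\big).
\]
Integrate over $t\in[-\rho,\rho]$ and apply the coarea formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{steep}]
By (Q1), the interval defining $\sigma_\eps(R)$ is empty or has left endpoint $0$.

(a) All members $u$ of a b-convergent sequence satisfy the assumptions of Lemma~\ref{level} with the same $\rho$. Fix $\eps>0$. Choose $R_j\in[2^j,2^{j+1}]$ with $2^j\sigma_\eps(R_j)\le\int_{2^j}^{2^{j+1}}\sigma_\eps$, and put $s_j=\sigma_\eps(R_j)+4^{-j}$. Then $\sum_jR_js_j<\infty$. For large $j$ we have $s_j\le1$, and so
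\[
f(\diag(R_j/s_j,R_j,\dots,R_j))\le\eps R_j .
\]
By (Q1) and Lemma~\ref{det}(a), multiplying one entry of a diagonal matrix by $c\ge0$ multiplies the value of $f$ by at most $1+c$. Hence, if $A\in\Sp$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, then
\begin{align*}
f(A)&\le\eps R_j\Big(1+\frac{s_j\lambda_1}{R_j}\Big)\prod_{i=2}^n\Big(1+\frac{\lambda_i}{R_j}\Big)\\
&\le\eps R_j\prod_{i=2}^n\Big(1+\frac{\lambda_i}{R_j}\Big)+\eps R_js_j\det\Big(\Id+\frac A{R_j}\Big).
\end{align*}
We use this on $\{2^j\le\|\nabla u\|<2^{j+1}\}$, where $\frac12\le\|\nabla u\|/R_j\le2$. For large $J$, Lemma~\ref{level} and \eqref{area} give
\[
\int_{\{\|\nabla u\|\ge2^J\}}f(\D u)\le2^n\eps\,c_\rho+\eps\,V_n((\rho+2)B^n)\sum_{j\ge J}R_js_j .
\]
Letting $J\to\infty$ and then $\eps\to0$ proves \eqref{tail}.

(b) Suppose that $\int_1^\infty\sigma_\eps=\infty$. Choose $R_j\in[2^j,2^{j+1}]$ with $2^j\sigma_\eps(R_j)\ge\int_{2^j}^{2^{j+1}}\sigma_\eps$. Given $k\ge1$, there are numbers $s_j\in[0,\sigma_\eps(R_j)/2]$ for $j\ge k$, only finitely many of them non-zero, such that $\sum_j2^js_j=1$. Then $\delta=\sum_js_j\le2^{-k}$.

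Divide $[1-\delta,1]$ into consecutive intervals $J_j$ of lengths $s_j>0$, in increasing order of $j$. Let $g:[0,1]\to\R$ be the continuous function that vanishes on $[0,1-\delta]$ and whose derivative increases affinely from $2^{j+1}$ to $2^{j+2}$ on $J_j$. It is convex and non-decreasing, and $0\le g\le4$. So $u_k=g(\|\cdot\|)+\I_{B^n}$ is b-convergent to $\I_{B^n}$.

For $\|x\|\in\interior J_j$, the radial eigenvalue of $\D u_k(x)$ is $2^{j+1}/s_j\ge R_j/s_j$, and the other eigenvalues equal $g'(\|x\|)/\|x\|\ge R_j$. Since $s_j<\sigma_\eps(R_j)$, we get $f(\D u_k(x))>\eps R_j\ge\eps2^j$. This shell has volume at least $n2^{1-n}V_n(B^n)s_j$. Therefore $Z_f(u_k)\ge\eps\,n2^{1-n}V_n(B^n)$ for all $k$.

(c) Put $m(t)=\min\{t^{1/n},\zeta(t)/\eps\}$. The substitution $s=R^n/t$ and Fubini's theorem give
\[
\int_1^\infty\sigma_\eps(R)\dif R=\frac1{n+1}\int_1^\infty\frac{\max\{m(t)^{n+1}-1,0\}}{t^2}\dif t .
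\]
So \eqref{zetacond} implies \eqref{growth}. Conversely, suppose that this integral is finite. As $m$ is non-decreasing,
\[
\frac{m(t)^{n+1}}t\le\int_t^\infty\frac{m(r)^{n+1}}{r^2}\dif r\to0\qquad\text{as }t\to\infty.
\]
Hence $m(t)=\zeta(t)/\eps$ for large $t$, and \eqref{zetacond} follows.
\end{proof}

\end{document}
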